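\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\bbG{\mathbb G}
\def\bbB{\mathbb B}
\def\bbE{\mathbb E}
\def\Cay{\mathcal C}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\Was{\mathsf W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Recognizing and learning the group behind a graph Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a graph is close to a Cayley graphon, its Fourier transform can be approximated using the representations of a compact group. We study how to recognize such graphs, and how to find the graphon, when no group is given. We prove that a graph whose vertices cannot be told apart by rooted random samples of size $m$ is within cut distance $O((\log\log m/\log m)^{1/4})$ of a Cayley graphon on a compact Lie group. We also construct graphons in which these samples have exactly the same distribution at every vertex, but whose distance from every Cayley graphon is $\Omega((\log m)^{-1/2})$. The main tool is a stability theorem: in a representation of $O(k)$, the approximate stabilizer of any vector is close to a closed subgroup at all but a controlled number of scales. Finally, we show that a Cayley graphon on an unknown group can be estimated from one unlabeled sample at a polynomial rate, whereas the optimal rate for general graphons is logarithmic.
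\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Data attached to the nodes of a network are commonly analyzed by expanding them in eigenvectors of the adjacency matrix. This expansion, the graph Fourier transform, is tied to one particular graph. Graphons, the limits of dense graph sequences \cite{LS06}, allow a single transform to serve a whole family of similar graphs \cite{ML,RCR}. Ghandehari, Janssen and Kalyaniwalla \cite{GJK} proved that the graph Fourier transform, understood as a family of projections onto eigenspaces, converges along every convergent sequence of graph signals. They also showed that when the limit is a \emph{Cayley graphon}, that is, a kernel $\gamma(xy^{-1})$ on a compact group, the limiting transform can be written down from the irreducible representations of the group. See \cite{GJM} for a related treatment of block models.

This method takes the group as its input, but an observed network does not come with a group. We therefore ask which graphs are close to a Cayley graphon, and whether that graphon can be found from the graph. A necessary condition is that most vertices look alike, which can be measured as follows.

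\begin{definition}\label{def:gamma}
Let $w$ be a graphon on $(X,\mu)$ and let $x\in X$. Put $x_0=x$, draw $x_1,\dots,x_m$ independently from $\mu$, and join each pair $i<j$ in $\{0,\dots,m\}$ independently with probability $w(x_i,x_j)$. We call the result the $m$-sample of $w$ rooted at $x$. Let $d_m(x,y)$ be the total variation distance between the random graphs obtained from the roots $x$ and $y$, and set
$$\Gamma_m(w)=\iint d_m(x,y)\,d\mu(x)\,d\mu(y).$$
\end{definition}

Lov\'asz and Szegedy \cite[Section 5.2]{LS15} settled the exact case. A graphon is equivalent to a Cayley graphon if and only if all of its rooted subgraph densities are constant, or equivalently, $\Gamma_m(w)=0$ for every $m$. Compactness turns this into a statement about graph sequences, but supplies no bound. Hrushovski \cite{Hr} obtains homogeneous models for approximately homogeneous graphs in a broader setting, also by passing to a limit. The inverse counting lemma of \cite{BCLSV} is quantitative, but it compares two graphons that are already at hand, and so it cannot produce a group. To our knowledge, no rate was known for this problem.

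Let $\Cay$ be the class of all Cayley graphons. Our main result, Theorem~\ref{thm:main}, states that every graph or graphon $w$ satisfies
\begin{equation}\label{eq:main}
\delta_\Box(w,\Cay)\le C\Big(\frac{\log\log m}{\log m}\Big)^{1/4}+C\,\Gamma_m(w)\qquad(m\ge16),
\end{equation}
where $C$ is an absolute constant. It follows from Theorem~\ref{thm:symmetry}, which assumes no homogeneity: for every graphon, one compact Lie group accounts simultaneously for all sufficiently accurate approximate automorphisms, and for all pairs of indistinguishable vertices.

The logarithm in \eqref{eq:main} cannot be avoided. In Theorem~\ref{thm:lower} we construct graphons with $\Gamma_m(w)=0$ and $\delta_\Box(w,\Cay)\ge c(\log m)^{-1/2}$. Thus the size of the rooted samples needed to force distance $\varepsilon$ from $\Cay$ is singly exponential. It lies between
$$\exp(c\,\varepsilon^{-2})\quad\text{and}\quad\exp\big(C\varepsilon^{-4}\log(1/\varepsilon)\big).$$
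We do not determine the exact exponent.

The difficulty in proving \eqref{eq:main} is that errors add when approximate symmetries are composed, so the group they generate need not preserve anything. Section~\ref{sec:stability} overcomes this with a stability theorem for closed subgroups of $O(k)$. Its proof uses the averaging of approximate cocycles, as in Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Ka}, and the doubling argument of Hyers \cite{Hy}; see also Weinstein \cite{We}. In those results the group over which one averages is given. Here it has to be constructed, including its Lie algebra. (For a well-separated set, rounding products to the nearest point already defines a group; see for instance \cite[Section 3]{AG}.) The idea of letting symmetries act on the leading eigenspaces of a graphon comes from \cite{Sz,LS15}.

In Section~\ref{sec:signal} we return to signal processing. We show that the filters and frequency bands of a graph with small $\Gamma_m$ can be computed on the group that we have constructed. We then prove that a Cayley graphon on an unknown group can be estimated from a single unlabeled sample of size $m$ with error $O(m^{-1/16})$ in cut distance (Theorem~\ref{thm:learn}). No smoothness is assumed. Over the class of all graphons, Klopp and Verzelen \cite{KV} showed that the optimal rate is $(\log m)^{-1/2}$.

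\section{Notations and background}

Throughout, $c$, $C$ and the constants implicit in $O(\cdot)$ are positive and absolute. We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix or operator, and $\|\cdot\|$ for the operator norm.

\subsection{Graph limit theory}
A graphon on a standard probability space $(X,\mu)$ is a symmetric measurable function $w:X\times X\to[0,1]$; we fix a Borel version. A finite graph is a graphon on its vertex set with the uniform measure. For any bounded kernel $v$, let $T_v$ be its integral operator, and let $\|v\|_\Box=\sup_{S,S'}|\int_{S\times S'}v|$ be its cut norm. We use the following inequalities from \cite[Section 8.2]{Lo}:
\begin{equation}\label{eq:cut}
\|v\|_\Box\le\|T_v\|,\qquad \|T_vf\|_1\le 8\|v\|_\Box\|f\|_\infty,\qquad \|T_v\|^4\le4\|v\|_\Box\ \text{ if }\|v\|_\infty\le1.
\end{equation}

Let $w$ and $u$ be graphons on possibly different spaces. A coupling of these spaces is a pair $(x,y)$ of random points with the given marginals, defined on a probability space $\Omega$. We then regard $w(x,x')$ and $u(y,y')$ as kernels on $\Omega$, where primes refer to a second copy of $\Omega$. Pulling a kernel back to $\Omega$ changes neither its cut norm nor its operator norm. The cut distance $\delta_\Box(w,u)$ is the infimum of $\|w-u\|_\Box$ over all couplings.

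\subsection{Cayley graphons}
Let $\bbG$ be a second countable compact group with its Haar probability measure, and let $\gamma:\bbG\to[0,1]$ be measurable with $\gamma(x^{-1})=\gamma(x)$. The associated Cayley graphon is $u(x,y)=\gamma(xy^{-1})$. It is invariant under simultaneous right translation. Writing $\pi(f)=\int f(x)\pi(x)\,dx$ for the group Fourier transform, we have $\pi(T_uf)=\pi(\gamma)\pi(f)$. An eigenbasis of $T_u$ is obtained by diagonalizing the matrices $\pi(\gamma)$, $\pi\in\widehat\bbG$; see \cite[Section 4]{GJK}.

\subsection{Spectral embedding of graphons}
We list the eigenvalues of $T_w$ so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, padding with zeros if needed, and fix real orthonormal eigenfunctions $\phi_i$. Note that $\sum\lambda_i^2\le1$.

\begin{notation}\label{not:embedding}
For $k$ with $\lambda_k\ne0$, let
$$\Lambda_k=\operatorname{diag}(\lambda_1,\dots,\lambda_k),\qquad \Phi_k(x)=\Big(\int w(x,y)\phi_i(y)\,d\mu(y)\Big)_{i\le k}.$$
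By Bessel's inequality, $\Phi_k$ takes values in the unit ball $\bbB$ of $\bbR^k$. Let $\nu_k$ be its distribution.

For $0<\varepsilon\le1/2$, an $\varepsilon$-threshold of $w$ is a number $\tau\in[\varepsilon/2,\varepsilon]$ at distance at least $\varepsilon^3/20$ from every $|\lambda_i|$. One exists, since at most $4\varepsilon^{-2}$ of the $|\lambda_i|$ are at least $\varepsilon/2$. Once $\tau$ is fixed, $k\le4\varepsilon^{-2}$ denotes the number of $i$ with $|\lambda_i|>\tau$, and we drop the subscript $k$.
\end{notation}

With this notation,
\begin{equation}\label{eq:split}
w(x,x')=\Phi(x)^\top\Lambda^{-1}\Phi(x')+r(x,x'),\qquad\|T_r\|\le\varepsilon,\qquad\|\Lambda^{-1}\|\le2/\varepsilon.
\end{equation}
We compare probability measures on $\bbB$ in the Wasserstein distance $\Was$. This is the minimum of $\bbE|a-b|$ over all couplings, or equivalently the largest difference between the integrals of a $1$-Lipschitz function.

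\subsection{The orthogonal group}
Let $\fg$ be the space of skew-symmetric $k\times k$ matrices, and let $D=\dim\fg\le k^2$. Let $d$ be the bi-invariant Riemannian distance on $O(k)$ induced by $|\cdot|$, truncated at $1$. The points at distance $t<1$ from $g$ are the points $ge^Y$ with $Y\in\fg$ and $|Y|=t$. We have $d(e^Y,e^Z)\le|Y-Z|$ and $\|\Ad g-\Ad h\|\le2d(g,h)$. For $|Y|,|Z|\le1/10$, the Baker--Campbell--Hausdorff formula gives
$$e^Ye^Z=\exp\big(Y+Z+O(|Y|^2+|Z|^2)\big).$$
For $A\subseteq O(k)$, put $A[t]=\{g:d(g,A)\le t\}$. Let $\vol$ be the Haar probability measure. For nonempty $A$ and $0<t<1/4$, the Bishop--Gromov inequality gives
\begin{equation}\label{eq:volume}
\vol A[t]\ge(t/Ck)^{k^2},\qquad\vol A[2t]\le8^D\vol A[t].
\end{equation}
For the second bound, compare the balls of radii $t/2$ and $4t$ around a maximal $t$-separated subset of $A$.

\section{Stability of closed subgroups}\label{sec:stability}

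In this section we fix $N=C_0k^2$ and $M=N^8$, where $C_0$ is a sufficiently large absolute integer. The implicit constants in the proof of Lemma~\ref{lem:newton} do not depend on $C_0$. We first study sets that are nearly closed under multiplication, and that resemble a linear subspace near the identity.

\begin{definition}\label{def:flat}
A set $A\subseteq O(k)$ with $1\in A=A^{-1}$ is $\delta$-flat if there is a linear subspace $\fh\subseteq\fg$ such that
\begin{itemize}
\item[(a)] $AA\subseteq A[\delta]$;
\item[(b)] if $Y\in\fh$ and $|Y|\le M\delta$, then $e^Y\in A[\delta]$;
\item[(c)] if $e^Y\in A$ and $|Y|\le M\delta$, then $Y$ is within distance $\delta$ of $\fh$.
\end{itemize}
\end{definition}

We do not require $\fh$ to be a subalgebra. The following lemma shows that flatness improves itself.

\begin{lemma}\label{lem:newton}
If $A$ is $\delta$-flat and $0<\delta\le M^{-3}$, then there is a $(\delta/N^2)$-flat set at Hausdorff distance $O(\delta)$ from $A$.
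\end{lemma}

\begin{proof}
Put $R=M\delta$ and $\beta=\delta/N^5=N^3\delta/M$, and let $P$ be the orthogonal projection onto $\fh^\perp$. Since $R^2\le\delta/M\le\beta$, all Baker--Campbell--Hausdorff errors below are $O(\beta)$.

\emph{Step 1: the displacement from $A$ is an approximate cocycle.}
By (c),
\begin{equation}\label{eq:normal}
|Y|\le R/2\ \text{ and }\ d(e^Y,A)=O(\delta)\quad\Longrightarrow\quad|PY|=O(\delta).
\end{equation}
If $a\in A$, $Y\in\fh$ and $|Y|=R/2$, then $ae^Ya^{-1}\in A[3\delta]$. Hence \eqref{eq:normal} gives $\|P\Ad(a)(1-P)\|=O(1/M)$. Applying this also to $a^{-1}$ and taking adjoints, and using $R\le1/M$, we obtain
\begin{equation}\label{eq:commute}
\|P\Ad(g)-\Ad(g)P\|=O(1/M)\qquad(g\in A[R]).
\end{equation}

Fix a finite $\delta$-dense subset of $A$. For $g\in A[R]$, write $g=a_ge^{Y_g}$, where $a_g$ is the first nearest point of this subset and $|Y_g|\le d(g,A)+\delta$. Set $n(g)=PY_g$, and set $n=0$ outside $A[R]$. We claim that
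\begin{align}
n(ae^Y)&=PY+O(\delta)&&(a\in A,\ |Y|\le R/5),\label{eq:n1}\\
|n(g)|&=d(g,A)+O(\delta)&&(g\in A[R/20]).\label{eq:n2}
\end{align}
For \eqref{eq:n1}, put $g=ae^Y$ and apply \eqref{eq:normal} to $e^Ye^{-Y_g}=a^{-1}a_g\in A[\delta]$. In \eqref{eq:n2}, one inequality is immediate. The other holds because $a_ge^{(1-P)Y_g}\in A[2\delta]$, by (a) and (b).

Define $c(g,h)=n(gh)-\Ad(h^{-1})n(g)-n(h)$. If $g,h\in A[R/20]$, then (a) gives $gh=ae^Z$ with $a\in A$ and $Z=\Ad(a_h^{-1})Y_g+Y_h+O(\delta)$. By \eqref{eq:commute} and \eqref{eq:n1},
\begin{equation}\label{eq:c}
c(g,h)=O(\delta)\qquad(g,h\in A[R/20]).
\end{equation}

\emph{Step 2: averaging over a tube.}
Increase $t$ from $R/100$ to $R/50$ in steps of $2N^2\delta$. The number of steps has order $M/N^2$. By \eqref{eq:volume}, at one of these steps the set $U=A[t]$ satisfies
$$\vol A[t+2N^2\delta]\le(1+O(N^3/M))\vol U.$$
For $g\in A[N^2\delta]$, both $U$ and $Ug$ lie in $A[t+2N^2\delta]$, so $\vol(U\triangle Ug)=O(N^3/M)\vol U$. Let $a$ be uniformly distributed on $U$, and put
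$$n_1(h)=n(h)+\bbE\,c(a,h),\qquad f=Pn_1.$$
Then $f(1)=0$, and $f=n+O(\delta)$ on $A[R/20]$. Expanding the definition of $c$ gives the identity
$$n_1(gh)-\Ad(h^{-1})n_1(g)-n_1(h)=\bbE\big[c(ag,h)-c(a,h)\big].$$
For $g,h\in A[N^2\delta]$, the right-hand side is $O(\beta)$, by \eqref{eq:c} and the choice of $U$. We apply $P$, and use \eqref{eq:commute} and $n_1(g)=O(N^2\delta)$, to get
\begin{equation}\label{eq:f}
f(gh)=\Ad(h^{-1})f(g)+f(h)+O(\beta)\qquad(g,h\in A[N^2\delta]).
\end{equation}

\emph{Step 3: linearization.}
Choose an orthogonal basis $Y_1,\dots,Y_D$ of $\fg$ consisting of vectors of length $R/N$ in $\fh$ and vectors of length $N\delta$ in $\fh^\perp$. Let $Q=\{\sum t_iY_i:|t_i|\le1\}$, and let $Q_+$ be the part of $Q$ where all $t_i\ge0$. By \eqref{eq:n1} and \eqref{eq:n2}, $\exp(2Q)\subseteq A[N^2\delta/2]$.

If $|W|=O(R^2)$, then $|MW|=O(\delta)$, and repeated use of \eqref{eq:f} gives $Mf(e^W)=f(e^{MW})+O(M\beta)$. Thus $f(e^W)=O(\beta)$. If $Y,Z,Y+Z\in2Q$, then $e^{Y+Z}=e^Ye^Ze^W$ for such a $W$, and therefore
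$$f(e^{Y+Z})=f(e^Y)+f(e^Z)+O(\beta).$$
Let $\Theta:\fg\to\fh^\perp$ be the linear map with $\Theta Y_i=f(e^{Y_i})$, and put $\psi(Y)=f(e^Y)-\Theta Y$. For $Y\in Q_+$ we can write $2Y=Z+\sum_{i\in I}Y_i$ with $Z\in Q_+$. Hence $2\psi(Y)=\psi(Z)+O(N\beta)$. Taking suprema shows that $\psi=O(N\beta)$ on $Q_+$. Every element of $Q$ is a difference of two elements of $Q_+$, so
\begin{equation}\label{eq:linear}
f(e^Y)=\Theta Y+O(N\beta)\qquad(Y\in Q).
\end{equation}
Since $\Theta Y_i=PY_i+O(\delta)$, we have $\|\Theta|_\fh\|=O(N^{3/2}/M)$ and $\|\Theta|_{\fh^\perp}-1\|\le1/2$. In particular, $\Theta|_{\fh^\perp}$ has an inverse $S$ with $\|S\|\le2$.

\emph{Step 4: the improved set.}
Define
$$A'=\{g\in A[N\delta]:\ |f(g)|\le N^2\beta,\ |f(g^{-1})|\le N^2\beta\},\qquad\fh'=\ker\Theta.$$
The set $A'$ is symmetric and contains $1$. By \eqref{eq:n2}, $A'\subseteq A[O(\delta)]$. Moreover,
\begin{equation}\label{eq:project}
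d(g,A')\le2|f(g)|\qquad(g\in A[\sqrt N\delta]).
\end{equation}
Indeed, $Y=-Sf(g)$ lies in $Q$, and $g'=ge^Y$ lies in $A[N\delta]$. By \eqref{eq:f} and \eqref{eq:linear}, $f(g')=O(N\beta)$. Applying \eqref{eq:f} to $g'g'^{-1}=1$ gives the same bound for $f(g'^{-1})$. So $g'\in A'$, which proves \eqref{eq:project}. In particular, $A\subseteq A'[O(\delta)]$.

It remains to check Definition~\ref{def:flat} with $\delta'=\delta/N^2=N^3\beta$. If $g,h\in A'$, then $gh\in A[O(\delta)]$ and $|f(gh)|\le3N^2\beta$, so (a) follows from \eqref{eq:project}. Now let $|Y|\le M\delta'=R/N^2$. If $Y\in\fh'$, then $|PY|\le2\|\Theta|_\fh\|\,|Y|=O(\delta)$. Thus $Y\in Q$ and $e^Y\in A[O(\delta)]$, and (b) follows from \eqref{eq:linear} and \eqref{eq:project}. If instead $e^Y\in A'$, then $Y\in Q$ by \eqref{eq:normal}, and $|\Theta Y|\le2N^2\beta$ by \eqref{eq:linear}. Since $Y-S\Theta Y\in\fh'$, this gives (c).
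\end{proof}

\begin{proposition}\label{prop:flat}
If $0<\delta\le M^{-3}$, then every $\delta$-flat set is within Hausdorff distance $O(\delta)$ of a closed subgroup of $O(k)$.
\end{proposition}

\begin{proof}
Iterate Lemma~\ref{lem:newton}. The successive distances are bounded by a geometric series with sum $O(\delta)$, so the closures of the sets converge in the Hausdorff metric. The limit is compact, symmetric and contains $1$. It is closed under multiplication by (a).
\end{proof}

We now show that approximate stabilizers are flat at most scales. Note that the dimension of the representation plays no role.

\begin{theorem}\label{thm:stabilizer}
Let $\pi$ be a continuous representation of $O(k)$ by isometries of a finite-dimensional normed space $V$. Suppose that $L\ge1$ and that $\|d\pi(Y)\|\le L|Y|$ for all $Y\in\fg$. For $v\in V$, put
$$\St(\eta)=\{g\in O(k):\|\pi(g)v-v\|_V\le\eta\}.$$
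Let $0<\theta\le1/2$. Then for all but $O(k^2\log(kL/\theta))$ integers $j$, the set $\St(2^j)$ is within Hausdorff distance $\theta$ of a closed subgroup of $O(k)$.
\end{theorem}

\begin{proof}
Put $\delta=\theta/(M^3L)$ and $\eta=2^j$. By Proposition~\ref{prop:flat}, it suffices to count the $j$ for which $\St(\eta)$ is not $\delta$-flat. These sets are symmetric and contain $1$, and $\St(\eta)\St(\eta')\subseteq\St(\eta+\eta')$.

Suppose that (a) fails. Then some $g\in\St(2\eta)$ has $d(g,\St(\eta))>\delta$. With $U=\St(\eta/2)[\delta/3]$, the sets $U$ and $gU$ are disjoint subsets of $\St(4\eta)[\delta/3]$. So the nondecreasing function $i\mapsto\log_2\vol\St(2^i)[\delta/3]$ increases by at least $1$ between $j-1$ and $j+2$. By \eqref{eq:volume}, this happens for $O(k^2\log(k/\delta))$ values of $j$.

Next, consider the seminorm $q(Y)=\|d\pi(Y)v\|_V$. If $|Y|\le M\delta$, then $\|d\pi(Y)\|\le1/2$, and the exponential series gives
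$$q(Y)/2\le\|\pi(e^Y)v-v\|_V\le2q(Y).$$
By John's ellipsoid theorem, there are orthonormal coordinates $y_i$ on $\fg$ and numbers $\sigma_i\ge0$ such that $q_0=(\sum\sigma_i^2y_i^2)^{1/2}$ satisfies $q_0\le q\le kq_0$. For all but $O(k^2\log(kM))$ values of $j$, no $\sigma_i$ lies between $\eta/(2kM\delta)$ and $2\eta/\delta$. For such $j$, let $\fh$ be spanned by the coordinate directions with $\sigma_i\le\eta/(2kM\delta)$, and let $|Y|\le M\delta$. If $Y\in\fh$, then $2q(Y)\le\eta$, so $e^Y\in\St(\eta)$. If $e^Y\in\St(\eta)$, then $q_0(Y)\le2\eta$, so $Y$ is within $\delta$ of $\fh$. Thus (b) and (c) hold.
\end{proof}

\section{Recognizing nearly Cayley graphs}\label{sec:main}

\subsection{From samples to approximate symmetries}
We first show that if two roots can produce the same sample, then they are related by an approximate symmetry of the spectral embedding. The estimates in this subsection are of a standard kind; compare \cite{KG,RBD}.

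Fix $0<\varepsilon\le1/2$, and let $\zeta=C_1\varepsilon^{-2}m^{-1/2}$ for a large absolute constant $C_1$. Consider an $m$-sample rooted at $x$, together with its latent points $x_1,\dots,x_m$. Let $A$ be the adjacency matrix of the vertices $1,\dots,m$, and let $b\in\{0,1\}^m$ record the neighbors of the root. Let $F_l$ be the $m\times l$ matrix with rows $m^{-1/2}(\Lambda_l^{-1}\Phi_l(x_j))^\top$. We call the sample \emph{typical} if
$$|\lambda_i(A/m)^2-\lambda_i^2|\le\zeta\quad\text{for all }i,$$
and if, for every $l$ with $|\lambda_l|\ge\varepsilon/2$,
\begin{equation}\label{eq:typical}
|F_l^\top F_l-1|\le\zeta,\qquad|(A/m)F_l-F_l\Lambda_l|\le\zeta,\qquad|m^{-1/2}F_l^\top b-\Phi_l(x)|\le\zeta.
\end{equation}

\begin{lemma}\label{lem:typical}
For every graphon and every root, the sample is typical with probability at least $0.95$.
\end{lemma}

\begin{proof}
In \eqref{eq:typical} it is enough to treat the largest $l$. The vector $\phi=\Lambda_l^{-1}\Phi_l$ satisfies $|\phi|\le2/\varepsilon$. The first and third expressions are the errors in averages of $m$ independent copies of $\phi(x_j)\phi(x_j)^\top$ and $b_j\phi(x_j)$, whose means are $1$ and $\Phi_l(x)$. For the second, condition on $x_j$ and note that the vectors $A_{ji}\phi(x_i)$, $i\ne j$, are independent with mean $\Phi_l(x_j)$. So all three expressions have mean square $O(\varepsilon^{-4}/m)$.

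Define $B:\bbR^m\to L^2(X)$ by $Be_j=m^{-1/2}w(x_j,\cdot)$. Then $BB^*$ is an average of $m$ independent operators with mean $T_w^2$ and Hilbert--Schmidt norm at most $1$, so $\bbE|BB^*-T_w^2|^2\le1/m$. The entries of $B^*B-(A/m)^2$ have mean square $O(m^{-3})$ off the diagonal and $O(m^{-2})$ on it, so $\bbE|B^*B-(A/m)^2|^2=O(1/m)$. The operators $BB^*$ and $B^*B$ have the same nonzero eigenvalues. The inequalities of Weyl and Markov finish the proof.
\end{proof}

\begin{lemma}\label{lem:align}
Let $S$ be a compact self-adjoint contraction on a real Hilbert space $\mathcal H$, with exactly $k$ eigenvalues of modulus greater than $\tau$. Let $0<\xi\le\kappa\le1$, and let $\Lambda,\tilde\Lambda$ be diagonal $k\times k$ matrices whose diagonal entries have moduli in $[\tau+\kappa,1]$. Suppose that $F:\bbR^k\to\mathcal H$ satisfies $|F^*F-1|\le\xi$ and $|SF-F\Lambda|\le\xi$, and that the same holds for $\tilde F,\tilde\Lambda$. Then there is $g\in O(k)$ with
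$$|\tilde F-Fg^\top|+|\tilde F\tilde\Lambda-F\Lambda g^\top|+|\tilde\Lambda-g\Lambda g^\top|=O(\xi/\kappa).$$
\end{lemma}

\begin{proof}
Let $U$ be an isometry of $\bbR^k$ onto the span of the $k$ leading eigenvectors of $S$. On the orthogonal complement, $S-\Lambda_{ii}$ is bounded below by $\kappa$. Hence $|(1-UU^*)F|\le\xi/\kappa$, and so $|(U^*F)^\top U^*F-1|=O(\xi/\kappa)$. Polar decomposition gives $Q\in O(k)$ with $|F-UQ|=O(\xi/\kappa)$. Choose $\tilde Q$ likewise, and put $g=\tilde Q^\top Q$. This gives the first estimate. The second follows by applying $S$. The third follows from the second upon replacing $F,\tilde F$ by $UQ,U\tilde Q$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $m\ge C\varepsilon^{-12}$. Suppose that a typical sample of $w$ rooted at $x$ and a typical sample of $\tilde w$ rooted at $y$ are the same labeled graph, with latent points $x_j$ and $y_j$ respectively. Let $\tau$ be an $\varepsilon$-threshold of $w$. Then $w$ and $\tilde w$ have the same number $k$ of eigenvalues of modulus greater than $\tau$. If $k\ge1$, there is $g\in O(k)$ with
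$$|\tilde\Lambda-g\Lambda g^\top|+|\tilde\Phi(y)-g\Phi(x)|+\frac1m\sum_{j=1}^m|\tilde\Phi(y_j)-g\Phi(x_j)|=O(\varepsilon^{-5}m^{-1/2}).$$
\end{lemma}

\begin{proof}
We have $\zeta\le\varepsilon^4/100$. Comparing squared eigenvalues, we see that $A/m$ and $T_{\tilde w}$ each have exactly $k$ eigenvalues of modulus greater than $\tau$, and that those of $T_{\tilde w}$ have modulus at least $\tau+\varepsilon^3/40$. Apply Lemma~\ref{lem:align} with $S=A/m$, $\xi=\zeta$ and $\kappa=\varepsilon^3/40$. The rows of $F\Lambda$ are $m^{-1/2}\Phi(x_j)^\top$, which gives the bound on the sum. The bound for the roots follows from \eqref{eq:typical} and $|b|\le\sqrt m$.
\end{proof}

\subsection{From approximate symmetries to a group}
For a measure-preserving bijection $\sigma$ of $X$, write $w^\sigma(x,x')=w(\sigma x,\sigma x')$.

\begin{theorem}\label{thm:symmetry}
Let $0<\varepsilon\le1/2$ and $m\ge\exp(C\varepsilon^{-4}\log(1/\varepsilon))$. Let $w$ be any graphon, fix an $\varepsilon$-threshold as in Notation~\ref{not:embedding}, and assume $k\ge1$. Then there is a closed subgroup $H$ of $O(k)$ with the following properties.
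\begin{itemize}
\item[(i)] Every $h\in H$ satisfies $\Was(h\nu,\nu)+|h\Lambda h^\top-\Lambda|=O(\varepsilon^4)$.
\item[(ii)] If $d_m(x,y)\le1/2$, then $|\Phi(y)-h\Phi(x)|=O(\varepsilon^4)$ for some $h\in H$.
\item[(iii)] If $\|w^\sigma-w\|_\Box\le1/m$, then $\|\Phi\circ\sigma-h\Phi\|_{L^2}=O(\varepsilon^4)$ for some $h\in H$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\theta=\varepsilon^4$, $s=\lceil k/\theta^2\rceil$ and $L=ks$. Let $\mathcal P$ be the space of real polynomials of degree at most $L$ on $\bbR^k$. For $\alpha\in\mathcal P^*$, let $\|\alpha\|_*$ be the supremum of $|\alpha(p)|$ over all $p\in\mathcal P$ that are $1$-Lipschitz and bounded by $1$ on $\bbB$. This is an $O(k)$-invariant norm. For probability measures $\alpha,\tilde\alpha$ on $\bbB$,
\begin{equation}\label{eq:moments}
\|\alpha-\tilde\alpha\|_*\le\Was(\alpha,\tilde\alpha)\le2\theta+\sqrt k\,\|\alpha-\tilde\alpha\|_*.
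\end{equation}
To see the second inequality, extend a $1$-Lipschitz function on $\bbB$ that vanishes at $0$ to a $1$-Lipschitz function $[-1,1]^k\to[-1,1]$. Its Bernstein polynomial of degree $s$ in each variable approximates it within $\sqrt{k/s}\le\theta$. This polynomial and its first partial derivatives are bounded by $1$ on the cube.

Let $\hat\nu$ be the empirical measure of $m$ independent points drawn from $\nu$. Expanding in an orthonormal basis of the image of $\mathcal P$ in $L^2(\nu)$ gives $\bbE\|\hat\nu-\nu\|_*^2\le\dim\mathcal P/m$. Since $\dim\mathcal P\le(L+1)^k\le\sqrt m$, we have
\begin{equation}\label{eq:empirical}
\|\hat\nu-\nu\|_*\le5m^{-1/4}
\end{equation}
with probability at least $0.95$.

Let $V$ be the direct sum of $\mathcal P^*$ and the space of symmetric matrices, normed by $\|\cdot\|_*+|\cdot|$. Let $\pi$ be the natural action of $O(k)$ on $V$, and let $v=(\nu,\Lambda)$. The function $t\mapsto\pi(e^{tY})$ has norm $1$ and is a trigonometric sum with frequencies at most $L|Y|$. So $\|d\pi(Y)\|\le L|Y|$ by Bernstein's inequality. Theorem~\ref{thm:stabilizer} therefore applies, with $O(\varepsilon^{-4}\log(1/\varepsilon))$ exceptional scales. By the assumption on $m$, there is
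$$\eta\in[m^{-1/8},\theta/k]$$
such that $\St(\eta)$ is within Hausdorff distance $\theta$ of a closed subgroup $H$. Property (i) follows from \eqref{eq:moments}.

To prove (ii), consider the graphs that arise from a typical sample rooted at $x$ whose embedded latent points satisfy \eqref{eq:empirical}. This set of graphs has probability at least $0.9$ for the root $x$, and the corresponding set for $y$ has probability at least $0.9$ for the root $y$. As $d_m(x,y)\le1/2$, the two sets intersect. Let $g$ be given by Lemma~\ref{lem:match} with $\tilde w=w$. By \eqref{eq:moments} and \eqref{eq:empirical},
$$\|\pi(g)v-v\|_V+|\Phi(y)-g\Phi(x)|=O(m^{-1/4}+\varepsilon^{-5}m^{-1/2}),$$
which is at most $\eta$. Hence $g$ is within $\theta$ of some $h\in H$, and (ii) follows.

For (iii), apply Lemma~\ref{lem:align} with $S=T_w$, $\tilde\Lambda=\Lambda$, $Fe_i=\phi_i$ and $\tilde Fe_i=\phi_i\circ\sigma$. By \eqref{eq:cut}, we may take $\xi=\sqrt k(4/m)^{1/4}$ and $\kappa=\varepsilon^3/20$. We obtain $g$ with
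$$\|\Phi\circ\sigma-g\Phi\|_{L^2}+|\Lambda-g\Lambda g^\top|=O(\varepsilon^{-4}m^{-1/4}),$$
which is again at most $\eta$. Since $\Phi\circ\sigma$ has distribution $\nu$, we get $g\in\St(\eta)$ and conclude as before.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1/2$ and $m\ge\exp(C\varepsilon^{-4}\log(1/\varepsilon))$. For every graphon $w$ on $X$, there are a closed subgroup $H\subseteq O(k)$ with $k\le4\varepsilon^{-2}$, a Cayley graphon $u$ on $H$, and a coupling of $X$ and $H$ under which
$$\|w-u\|_\Box=O\big(\varepsilon+\Gamma_m(w)\big),\qquad\|T_w-T_u\|=O\big(\varepsilon+\Gamma_m(w)^{1/2}\big).$$
In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_m(w)$ and fix an $\varepsilon$-threshold. If $k=0$ or $\Gamma>1/4$, take $u=0$ on the trivial group. Otherwise let $H$ be as in Theorem~\ref{thm:symmetry}. By Markov's inequality, there is a point $x_*$ such that $Y=\{y:d_m(x_*,y)\le1/2\}$ has measure at least $1-2\Gamma\ge1/2$. Put $a=\Phi(x_*)$. For $y\in Y$, choose $h_y\in H$ measurably with $|\Phi(y)-h_ya|=O(\varepsilon^4)$. For $y\notin Y$, put $h_y=1$.

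Draw $y$ from $\mu$ and $g$ from Haar measure on $H$, independently. Then $h=gh_y$ is Haar distributed and independent of $y$. By Theorem~\ref{thm:symmetry}(i), the distribution of $g\Phi(y)$ is within $O(\varepsilon^4)$ of $\nu$. So on an extension $\Omega$ of the probability space there is a point $x$ with distribution $\mu$ and $\bbE|\Phi(x)-g\Phi(y)|=O(\varepsilon^4)$. Our coupling is $(x,h)$.

Let $\Omega_0$ be the event $y\in Y$, with the conditional probability measure. On $\Omega_0$, the element $h$ is still Haar distributed, and $x$ has density at most $2$ with respect to $\mu$. Also $\bbE|\Phi(x)-ha|=O(\varepsilon^4)$ there, and hence $\|\Phi(x)-ha\|_{L^2}=O(\varepsilon^2)$. Consider the following four kernels on $\Omega_0$:
$$w(x,x'),\qquad\Phi(x)^\top\Lambda^{-1}\Phi(x'),\qquad(ha)^\top\Lambda^{-1}h'a,\qquad K(h,h')=a^\top\Lambda^{-1}h^{-1}h'a.$$
Consecutive kernels differ by $O(\varepsilon)$ in operator norm. For the first two differences, this follows from \eqref{eq:split} and the bounds just stated. The third difference is bounded pointwise by $\|\Lambda^{-1}\|^2\,|h\Lambda h^\top-\Lambda|=O(\varepsilon^2)$.

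Let $u_0(h,h')$ be the conditional expectation of $w(x,x')$ given $h,h'$, computed on $\Omega_0\times\Omega_0$. Put
$$u(h,h')=\int_Hu_0(th,th')\,dt.$$
This kernel is symmetric, takes values in $[0,1]$, and is invariant under left translation. Both averaging operations fix $K$ and do not increase the operator norm. Thus $\|T_u-T_K\|=O(\varepsilon)$, and so $\|T_w-T_u\|=O(\varepsilon)$ on $\Omega_0$. Outside $\Omega_0\times\Omega_0$, which has measure at least $1-4\Gamma$, we use $|w-u|\le1$. This gives both estimates.

Finally, $u(h,h')=\gamma(h^{-1}h')$ with $\gamma=u(1,\cdot)$, so $u$ becomes a Cayley graphon after the relabeling $h\mapsto h^{-1}$. To get \eqref{eq:main}, take $\varepsilon$ to be a large constant multiple of $(\log\log m/\log m)^{1/4}$. If this exceeds $1/2$, there is nothing to prove.
\end{proof}

\section{A lower bound}\label{sec:lower}

We now show that exponentially large samples are necessary. The obstruction is arithmetic. The number $1/3$ is exponentially close to a solution of $2^nt=0$ in $\bbR/\bbZ$, but it is not a solution. We encode this equation by $n$ doubling relations among the eigenfunctions of a graphon.

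Let $X=\bbZ_3\times\{\pm1\}\times(\bbR/\bbZ)^n$ with its Haar measure. Write its points as $(c,s,y)$, where $y=(y_0,\dots,y_{n-1})$. Set $y_n=0$ and $z_j=y_{j+1}-2y_j$ for $0\le j<n$. The map $y\mapsto z$ is a surjective endomorphism of the torus, so the $z_j$ are independent and uniform. With $e(t)=e^{2\pi\mathrm it}$, define
$$\chi_j=e(y_j),\qquad\psi_j=e(z_j),\qquad\omega=e(c/3),\qquad\xi=\chi_0\,\omega^s.$$
The Riesz product
$$F(y)=2\sqrt n\,\operatorname{Im}\prod_{j=0}^{n-1}\big(1+\mathrm i\,n^{-1/2}\cos2\pi y_j\big)$$
is even and is bounded by $4\sqrt n$. Its Fourier coefficients at the characters $\chi_j^{\pm1}$ equal $1$, and all the others have modulus at most $1/(4n)$. With $\lambda=1/(100\sqrt n)$, the formula
\begin{equation}\label{eq:example}
w=\frac12+\lambda\Big[(1+ss')F(y-y')+2F(z-z')+3ss'+8\operatorname{Re}(\omega\overline{\omega'})+10\operatorname{Re}(\xi\overline{\xi'})\Big]
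\end{equation}
therefore defines a graphon on $X$.

\begin{lemma}\label{lem:alike}
If $m(m+1)<2^n$, then $d_m(x,x')=0$ for all $x,x'\in X$.
\end{lemma}

\begin{proof}
For $\alpha\in\bbR/\bbZ$, define $w_\alpha$ by replacing $\xi$ with $e(s\alpha)\xi$ in \eqref{eq:example}. Fix a graph on $\{0,\dots,m\}$, and let $p_\alpha(c,s)$ be its probability as a sample of $w_\alpha$ rooted at $(c,s,y)$. This does not depend on $y$, since translations of $y$ preserve $w_\alpha$.

Let $t_j=2^{j-n}$. The map $(c,s,y)\mapsto(c,s,y+st)$ preserves the measure, fixes $z$, and pulls $w_\alpha$ back to $w_{\alpha+2^{-n}}$. So $p_\alpha(c,s)$ has period $2^{-n}$ in $\alpha$. It is also a trigonometric polynomial in $\alpha$ of degree at most $m(m+1)$, and hence it is constant. The map $c\mapsto c+1$ pulls $w_0$ back to $w_{1/3}$, so $p_0(c+1,s)=p_{1/3}(c,s)=p_0(c,s)$. Finally, $(c,s,y)\mapsto(-c,-s,y)$ preserves $w_0$, so $p_0$ does not depend on $s$ either.
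\end{proof}

\begin{lemma}\label{lem:far}
There are absolute constants $\eta>0$ and $n_0$ such that $\delta_\Box(w,\Cay)\ge\eta\lambda$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a Cayley graphon on $\bbG$, and that $\|w-u\|_\Box<\eta\lambda$ under a coupling $(x,h)$. We write $\approx$ for equality up to an error that tends to $0$ with $\eta+1/n$, uniformly in all other choices. For functions, the error is measured in $L^2$.

Let $\mu_h$ be the conditional distribution of $x$ given $h$. For $g\in\bbG$, define a coupling $\kappa_g$ of $X$ with itself: choose $h$ from Haar measure, and then choose $x$ from $\mu_h$ and $\tilde x$ from $\mu_{hg}$ independently. Since $u$ is invariant under right translation,
\begin{equation}\label{eq:self}
\|w(x,x')-w(\tilde x,\tilde x')\|_\Box\le2\eta\lambda.
\end{equation}
Using $h$, $hg$ and $hgg'$ in the same way gives three random points whose pairs have distributions $\kappa_g$, $\kappa_{g'}$ and $\kappa_{gg'}$. We write $f$ for $f(x)$ and $\tilde f$ for $f(\tilde x)$.

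\emph{Step 1: eigenspaces are nearly preserved.}
Consider the mutually orthogonal complex spaces
\begin{gather*}
E_1=\operatorname{span}\{\chi_j^{\pm1},s\chi_j^{\pm1}:j<n\},\qquad E_2=\operatorname{span}\{\psi_j^{\pm1}:j<n\},\\
E_3=\operatorname{span}\{s\},\qquad E_4=\operatorname{span}\{\omega^{\pm1}\},\qquad E_5=\operatorname{span}\{\xi^{\pm1}\}.
\end{gather*}
Let $T$ act as multiplication by $r$ on $E_r$, and as zero on the orthogonal complement of their sum. Then $\|T_{w-1/2}-\lambda T\|\le\lambda/n$. By Khintchine's inequality, the $L^8$ norm on $\bigoplus E_r$ is at most a constant times the $L^2$ norm.

Let $f\in E_r$ have modulus $1$ everywhere, and lift $T$ to the coupled space through $x$. By \eqref{eq:self} and \eqref{eq:cut}, $\|T\tilde f-r\tilde f\|_1=O(\eta+1/n)$. The same function is bounded in $L^8$, so $T\tilde f\approx r\tilde f$. As $T$ has integer spectrum, we conclude that $\tilde f\approx f_1$ for some $f_1\in E_r$.

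\emph{Step 2: individual characters are nearly permuted.}
Let $v_j$ be independent and uniform on the unit circle, and suppose that $f=\sum(a_jv_j+b_j\bar v_j)$ satisfies $|f|\approx1$. Put $p_j=|a_j|^2+|b_j|^2$, so that $\sum p_j\approx1$. The $L^8$ bound gives $|f|^2\approx1$. The coefficient of $v_j^2$ in $|f|^2$ is $a_j\bar b_j$, and hence $\sum|a_jb_j|^2\approx0$. Moreover,
$$1\approx\bbE|f|^4=2\Big(\sum p_j\Big)^2+4\Big|\sum a_jb_j\Big|^2-\sum\big(p_j^2+2|a_jb_j|^2\big).$$
It follows that $\max p_j\approx1$, and so $f\approx e(t)v_j^{\pm1}$ for some $j$, $t$ and choice of sign.

We apply this to $E_2$, to $E_5$, and to $E_1$ for each fixed $s$. Under every $\kappa_g$ we obtain
\begin{equation}\label{eq:monomial}
\tilde\chi_j\approx e(t_j(s))\chi_l^{\pm1},\qquad\tilde\psi_j\approx e(\alpha_j)\psi_{l'}^{\pm1},\qquad\tilde\xi\approx e(\alpha)\xi^{\pm1}.
\end{equation}
In the first relation, the phase, index and sign may depend on $s$. In the other two they do not.

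\emph{Step 3: choice of a group element.}
Apply Step 1 to $s$ and $\omega$. Since $c$ and $\tilde c$ are uniform, there are a unique permutation $\sigma_g$ of $\bbZ_3$ and a unique sign $\epsilon_g$ such that $(\tilde c,\tilde s)=(\sigma_g(c),\epsilon_gs)$ with probability $\approx1$ under $\kappa_g$. The three-point coupling gives $\sigma_{gg'}=\sigma_{g'}\sigma_g$ and $\epsilon_{gg'}=\epsilon_g\epsilon_{g'}$. The average of $\kappa_g$ over $\bbG$ is the product measure, so the permutations $\sigma_g$ form a transitive group. Such a group contains $c\mapsto c-1$. By squaring a corresponding element, we find $g$ with $\sigma_g(c)=c+1$ and $\epsilon_g=1$.

\emph{Step 4: the doubling relations.}
For an integer $i\ge1$, work under $\kappa_{g^i}$. Put $\tau_j(i)=t_j(1)-t_j(-1)\in\bbR/\bbZ$ for $j<n$, and put $\tau_n(i)=0$. We have
$$\tilde\xi\approx\tilde\chi_0\,\omega^se(is/3),\qquad\tilde\psi_j=\tilde\chi_{j+1}\tilde\chi_j^{-2},$$
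where $\chi_n=1$. Substitute \eqref{eq:monomial} and fix $s$. Distinct characters of $\bbZ_3\times(\bbR/\bbZ)^n$ are orthogonal, so the characters on the two sides of each relation must coincide.

The first relation forces $\tilde\chi_0\approx e(t_0(s))\chi_0$. If $\tilde\chi_j\approx e(t_j(s))\chi_j$ and $j<n-1$, then the second relation gives $\chi_l^{\pm1}\chi_j^{-2}=\psi_{l'}^{\pm1}$. This forces $l=j+1$, $l'=j$, and both signs to be positive. By induction, $\tilde\chi_j\approx e(t_j(s))\chi_j$ for all $j<n$. No error accumulates here, as the induction only identifies the characters in \eqref{eq:monomial}. Comparing the phases for $s=1$ and $s=-1$, and using the three-point coupling for the last relation, we get
$$\tau_0(i)\approx i/3,\qquad\tau_{j+1}(i)\approx2\tau_j(i),\qquad\tau_j(2i)\approx2\tau_j(i).$$

Choose $\eta$ and $n_0$ so that all these errors are at most $\rho=1/100$. We claim that $\tau_j(i)$ is within $\rho$ of $2^ji/3$ for all $i\ge1$ and $j\le n$. This holds for $j=0$. If it holds for $j$, then $\tau_{j+1}(i)-2^{j+1}i/3$ has a real representative $q(i)$ with $|q(i)|\le3\rho$. Then $|q(2i)-2q(i)|\le\rho$, so $2\sup|q|\le\sup|q|+\rho$. This proves the claim for $j+1$. For $j=n$ and $i=1$, the claim says that $2^n/3$ is within $1/100$ of an integer, which is false.
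\end{proof}

\begin{theorem}\label{thm:lower}
For every $m\ge2$, there is a graphon $w$ with $\Gamma_m(w)=0$ and $\delta_\Box(w,\Cay)\ge c(\log m)^{-1/2}$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:alike} and~\ref{lem:far} with $n=\max\{n_0,\lceil2\log_2(m+1)\rceil\}$.
\end{proof}

\section{Signal processing on nearly Cayley graphs}\label{sec:signal}

\subsection{Application: filters and frequency bands}
The coupling $(x,h)$ of Theorem~\ref{thm:main} transfers a signal $f\in L^2(X)$ to the group, by $Jf(h)=\bbE[f(x)\mid h]$. The next corollary shows that we may transfer a signal, process it on $H$ by means of the matrices $\pi(\gamma)$, and transfer it back. For a finite graph, $T_w$ is the adjacency matrix divided by the number of vertices. We write $P^w_I$ for the spectral projection of $T_w$ associated with an interval $I$.

\begin{corollary}\label{cor:filter}
In the setting of Theorem~\ref{thm:main}, let $\Delta=C(\varepsilon+\Gamma_m(w)^{1/2})$.
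\begin{itemize}
\item[(i)] For every polynomial filter $p(t)=\sum_{j\ge1}p_jt^j$,
$$\|p(T_w)-J^*p(T_u)J\|\le\Delta\sum_jj|p_j|.$$
\item[(ii)] Let $I$ be an interval not containing $0$, whose endpoints are at distance at least $\kappa\ge2\Delta$ from $0$ and from the spectrum of $T_w$. Then $\|P^w_I-J^*P^u_IJ\|=O(\Delta/\kappa)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $U_1$ and $U_2$ be the isometric embeddings of $L^2(X)$ and $L^2(H)$ in $L^2(\Omega)$, so that $J=U_2^*U_1$. The contractions $S_1=U_1T_wU_1^*$ and $S_2=U_2T_uU_2^*$ satisfy $\|S_1-S_2\|\le\Delta$. For every bounded Borel function $p$ on $[-1,1]$ with $p(0)=0$,
$$p(T_w)-J^*p(T_u)J=U_1^*\big(p(S_1)-p(S_2)\big)U_1.$$
Part (i) follows from $\|S_1^j-S_2^j\|\le j\Delta$. Part (ii) follows from the Davis--Kahan $\sin\Theta$ theorem, applied at each endpoint of $I$.
\end{proof}

\subsection{Learning the graphon from one sample}
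Suppose now that a graph is known to be sampled from a Cayley graphon, but the group, the Cayley function and the latent points are all unknown. We show that a graph of polynomial size determines the graphon to accuracy $\varepsilon$.

By an \emph{orbit measure} we mean the distribution of $ha$, where $a\in\bbB$ is fixed and $h$ is Haar distributed on a closed subgroup of $O(k)$. If $w$ is a Cayley graphon and $|\lambda_k|>|\lambda_{k+1}|$, then $\nu_k$ is an orbit measure. Indeed, right translations act orthogonally on the span of $\phi_1,\dots,\phi_k$, and $\Phi_k$ is equivariant. The next lemma uses the random subproducts of Erd\H os and R\'enyi \cite{ER}.

\begin{lemma}\label{lem:orbits}
For $0<\theta\le1/2$, there is a family $\mathcal F_k$ of $1$-Lipschitz functions $\bbB\to[-1,1]$, with $\log|\mathcal F_k|=O(k^3\log^2(k/\theta))$, such that any two orbit measures satisfy
$$\Was(\nu,\tilde\nu)\le\max_{f\in\mathcal F_k}\int f\,d(\nu-\tilde\nu)+O(\theta).$$
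\end{lemma}

\begin{proof}
Let $\nu$ be the orbit measure on $Ha$, and let $B$ be the ball of radius $\theta$ around $a$. The orbit is covered by at most $(3/\theta)^k$ images of $B$ under $H$, so $\nu(B)\ge(\theta/3)^k$. Put
$$f_0=\mathbf 1_B/\nu(B)-1,\qquad f_i=\tfrac12\big(f_{i-1}+f_{i-1}\circ h_i^{-1}\big).$$
These functions have mean zero. By transitivity, the average of $\langle f_{i-1},f_{i-1}\circ h^{-1}\rangle_{L^2(\nu)}$ over $h\in H$ is zero. So we can choose $h_i\in H$ with $\|f_i\|_2^2\le\|f_{i-1}\|_2^2/2$. After $t=O(k\log(1/\theta))$ steps, $\|f_t\|_2\le\theta$. Hence $\nu$ is within $O(\theta)$ of the distribution of $h_t^{e_t}\cdots h_1^{e_1}a$, where the $e_i$ are independent uniform bits.

Round each $h_i$ to a fixed $(\theta/t)$-net of $O(k)$, and round $a$ to a fixed $\theta$-net of $\bbB$. This gives a list of $\exp(O(k^3\log^2(k/\theta)))$ measures that approximates every orbit measure within $O(\theta)$. For each ordered pair in the list, put into $\mathcal F_k$ a $1$-Lipschitz function that vanishes at $0$ and attains their Wasserstein distance.
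\end{proof}

\begin{theorem}\label{thm:learn}
There is a rule assigning a Cayley graphon $\widehat w_G$ to every finite graph $G$, with the following property. If $w$ is a Cayley graphon on any compact group, and $G$ is a $w$-random graph on $m+1$ vertices, then
$$\delta_\Box(\widehat w_G,w)=O(m^{-1/16})$$
with probability at least $0.9$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large. Put $\varepsilon=m^{-1/16}$ and $\theta=\varepsilon^2$, and view $G$ as an $m$-sample with a random root. Let $\mathcal F_l'$ consist of the functions $f\circ g$, where $f\in\mathcal F_l$ and $g$ runs over a $\theta$-net of $O(l)$ that contains $1$. Call a sample of a Cayley graphon \emph{good} if it is typical and
$$\Big|\frac1m\sum_{j=1}^mf(\Phi_l(x_j))-\int f\,d\nu_l\Big|\le\theta\qquad\text{whenever }|\lambda_l|\ge\varepsilon/2\text{ and }f\in\mathcal F_l'.$$
There are $\exp(O(\varepsilon^{-6}\log^2(1/\varepsilon)))$ such conditions. By Hoeffding's inequality, each fails with probability at most $2\exp(-\varepsilon^{-12}/2)$. With Lemma~\ref{lem:typical}, a sample is thus good with probability at least $0.9$. Let $\widehat w_G$ be any Cayley graphon that has $G$ as a good sample, or $0$ if there is none.

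Suppose that $G$ is a good sample of both $w$ and $\tilde w=\widehat w_G$. Fix an $\varepsilon$-threshold of $w$ and apply Lemma~\ref{lem:match}, whose error term is now $O(\varepsilon^3)$. If $k=0$, both graphons have cut norm at most $\varepsilon$, and we are done. Otherwise $g\nu$ and $\tilde\nu$ are orbit measures. By Lemma~\ref{lem:orbits} and goodness, some $f\in\mathcal F_k$ satisfies
$$\Was(g\nu,\tilde\nu)\le\frac1m\sum_{j=1}^m\big[f(g\Phi(x_j))-f(\tilde\Phi(y_j))\big]+O(\theta)=O(\varepsilon^2).$$
Couple the two groups so that $\bbE|g\Phi(x)-\tilde\Phi(y)|=O(\varepsilon^2)$. We also have $\|\tilde\Lambda^{-1}-g\Lambda^{-1}g^\top\|=O(\varepsilon)$. So the main terms of $w$ and $\tilde w$ in \eqref{eq:split} differ by $O(\varepsilon)$ in $L^1$. Both remainders have cut norm at most $\varepsilon$, and therefore $\delta_\Box(w,\tilde w)=O(\varepsilon)$.
\end{proof}

The rule also labels the vertices of $G$ with elements $y_j$ of the estimated group. By \eqref{eq:typical}, the leading eigenfunctions of $\widehat w_G$, evaluated at these labels and normalized, are nearly orthonormal approximate eigenvectors of the sample. So one sample yields a group, a Cayley function and a Fourier basis adapted to the observed graph. We have not tried to optimize the exponent $1/16$, and we make no claim about the running time of the rule.

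\end{document}
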